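# A short proof of the uniqueness of stable spheres of constant mean curvature in asymptotically flat 3-manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this note we give a short proof of a theorem of Qing and Tian: in an asymptotically flat 3-manifold with positive mass, a stable sphere of constant mean curvature enclosing a fixed compact set is determined by its mean curvature. We exclude drifting by integral identities over the whole surface. This requires no pointwise curvature estimate, no blow-down or neck analysis, and no assumption on the scalar curvature.

## 1. Introduction

An isolated system in general relativity is modeled, at one instant, by a Riemannian 3-manifold whose end resembles the Schwarzschild slice. Huisken and Yau [HY] located the center of mass of such a system by foliating the end with spheres of constant mean curvature. For this construction to be canonical, one wants the spheres to be unique. We work in the setting of [HY] and [QT].

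**Definition 1.1.** A complete Riemannian 3-manifold $(M,g)$ is *asymptotically flat with mass $m$* if the complement of some compact domain has coordinates $x\in\mathbb R^3\setminus B_1(0)$ in which
$$
g_{ij}=\Big(1+\frac m{2|x|}\Big)^4\delta_{ij}+T_{ij},\qquad |\partial^lT_{ij}|\le C_0|x|^{-2-l},\quad 0\le l\le4. \tag{1.1}
$$

Surfaces are smooth, closed, connected and embedded. A surface $N$ of constant mean curvature, with unit normal $n$ and second fundamental form $A$, is *stable* if
$$
\int_N\big(|A|^2+\operatorname{Ric}(n,n)\big)f^2\,d\mu\le\int_N|\nabla f|^2\,d\mu\qquad\text{whenever }\int_Nf\,d\mu=0. \tag{1.2}
$$
Our purpose is to reprove the main theorem of [QT].

**Theorem 1.1** (Qing–Tian). *Suppose that $(M,g)$ is asymptotically flat with mass $m>0$. Then there is a compact domain $K$ such that, for each $H$, at most one stable sphere of constant mean curvature $H$ separates $K$ from infinity. Moreover, $M\setminus K$ has exactly one foliation by stable spheres of constant mean curvature.*

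The foliation was constructed in [HY] (see also [Ye]), where uniqueness was proved among spheres enclosing $B_{H^{-q}}(0)$ with $q>\frac12$. The difficulty in Theorem 1.1 is that a sphere might drift, so that its distance $r_0$ from the origin is arbitrarily small compared with $H^{-1}$. Qing and Tian exclude this by evaluating a flux integral on three regions. They need pointwise curvature estimates, blow-downs at three scales, and a decay estimate for the Gauss map along the neck, adapted from the theory of harmonic maps. Ma [Ma] extended that scheme to more general ends. Eichmair and Koerber [EK] found a shorter argument which allows slower decay. It assumes either a bound on the drift or nonnegative scalar curvature, and in the second case it uses the Huisken–Ilmanen estimate for the Hawking mass. Theorem 1.1 makes neither assumption.

We use the same flux integral as [HY] and [QT], but we never divide the surface into regions. Let $\nu$ be the outward Euclidean unit normal, and put
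$$
r=|x|,\qquad\theta=\frac xr,\qquad u=\frac{x\cdot\nu}{r^2},\qquad w=\nu-\frac H2x. \tag{1.3}
$$
On a Euclidean sphere of radius $2/H$ and center $a$, the vector $w$ is the constant $-Ha/2$. So $w$ measures the drift. The proof rests on two observations.

First, $\Delta w$ is a Jacobian up to small terms, and $\log|x-p|$ is an explicit approximate Green function on $N$. Testing one against the other gives $\operatorname{osc}_Nw\le Cr_0^{-1}$, however large the drift may be.

Second, after an integration by parts, the component of the flux in the direction of $w$ is essentially a multiple of
$$
\int_N(w\cdot\theta)^2\,\frac{x\cdot\nu}{r^3}\,d\sigma .
$$
This is the integral of a square against the solid angle. Since the flux is small, so is $w$, and we obtain the explicit estimate $|w|\le Cr_0^{-1/2}$.

Several ingredients are borrowed. The estimates of Section 2 are crude forms of those in [CY] and [HY]. The formula for $\Delta\log|x-p|$ is a form of Simon's monotonicity identity [Si]. The Jacobian estimate is Wente's inequality [W], which we prove by Topping's level set argument [T]. Jacobian structure was used for nearly umbilical surfaces by De Lellis and Müller [DM], and flux integrals are integrated by parts in [CE] and [EK]. We include proofs of the versions we need. We use no result of [QT], and from [HY] we quote only the existence of the foliation.

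Section 2 contains the integral curvature estimates, and Section 3 the oscillation estimate. In Section 4 we show that the spheres are centered. In Section 5 we use the flux once more to prove Theorem 1.1.

## 2. Curvature estimates

For a surface $N$ in the end, $A$, $H$, $\mathring A$ and $d\mu$ denote the shape operator, its trace, its traceless part and the area element with respect to $g$ and the outward normal. Their Euclidean counterparts are $A_e$, $H_e$, $\mathring A_e$ and $d\sigma$. Balls, diameters and the area $|N|$ are Euclidean. We write
$$
r_0=\min_Nr,\qquad\eta=H_e-H .
$$
Constants $C$ depend only on $m$ and $C_0$. A *large stable sphere* is a stable sphere of constant mean curvature in the end which encloses the origin, and whose $r_0$ exceeds a suitable constant depending only on $m$ and $C_0$.

The curvature of $g$ is $O(r^{-3})$. If locally $N=\{F=0\}$, its second fundamental form is the restriction of $(\partial_i\partial_jF-\Gamma_{ij}^k\partial_kF)/|dF|_g$. Hence
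$$
A_e=A+O(r^{-1}|A|+r^{-2}). \tag{2.1}
$$
For the same reason, the mean curvature in the metric $\phi^4\delta$, where $\phi=1+m/(2r)$, is $H_S=H+O(r^{-2}|A|+r^{-3})$. The conformal change formula $H_e=\phi^2H_S+2m\phi^{-1}u/r$ then gives
$$
\eta=\frac mr(H+2u)+O(r^{-2}|A|+r^{-3}). \tag{2.2}
$$

We quote two general facts about closed surfaces in $\mathbb R^3$. Let $W=\int_NH_e^2\,d\sigma$. By [Si, Section 1], for all $p\in\mathbb R^3$ and $\rho>0$,
$$
|N\cap B_\rho(p)|\le CW\rho^2,\qquad(\operatorname{diam}N)^2\le CW|N|. \tag{2.3}
$$
By [MS], for every smooth function $f$,
$$
\int_Nf^2\,d\sigma\le C\Big(\int_N\big(|\nabla f|+|H_ef|\big)\,d\sigma\Big)^2. \tag{2.4}
$$
Summing the first bound in (2.3) over dyadic annuli gives
$$
\begin{aligned}
\int_{N\cap B_\rho(p)}|x-p|^{-k}\,d\sigma&\le C_kW\rho^{2-k}&&(0\le k<2),\\
\int_{N\setminus B_\rho(p)}|x-p|^{-k}\,d\sigma&\le C_kW\rho^{2-k}&&(k>2).
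\end{aligned}\tag{2.5}
$$
In particular $\int_Nr^{-k}d\sigma\le C_kWr_0^{2-k}$ for $k>2$.

**Lemma 2.1.** *Suppose that $N$ is a large stable sphere. Then $H>0$, and*
$$
W+\int_N|A|^2d\mu+H^2|N|+H\operatorname{diam}N\le C,\qquad\int_N|\mathring A|^2d\mu\le Cr_0^{-1}.
$$
*In particular $Hr\le C$ on $N$.*

*Proof.* At a point farthest from the origin, $N$ touches a coordinate sphere from inside. That sphere has positive mean curvature, so $H>0$.

By uniformization and Hersch's lemma [He], there is a conformal diffeomorphism $\psi:N\to S^2\subset\mathbb R^3$ with $\int_N\psi\,d\mu=0$. Its Dirichlet integral is $8\pi$. Adding (1.2) over the components of $\psi$, we get
$$
\int_N|A|^2d\mu\le8\pi+CWr_0^{-1}. \tag{2.6}
$$
With (2.1) this gives $W\le C+CWr_0^{-1}$, and so $W\le C$. Since $H^2\le2|A|^2$, we have $H^2|N|\le C$. Then (2.3) gives $H\operatorname{diam}N\le C$. Also $r\le\operatorname{diam}N$, because $N$ encloses the origin.

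Let $G$ be the Gauss curvature of $N$. The Gauss equation reads
$$
2G=|A|^2-2|\mathring A|^2+O(r^{-3}). \tag{2.7}
$$
Integrating, and using (2.6) and $\int_NG\,d\mu=4\pi$, we obtain the bound on $\mathring A$. ∎

**Lemma 2.2.** *Suppose that $N$ is a large stable sphere. Then $I:=\int_N|\mathring A|^4d\mu\le1$.*

*Proof.* In this proof $\nabla$ is the connection induced by $g$. A traceless symmetric tensor $S$ on a surface satisfies
$$
|\nabla S|^2=\nabla_kS_{ij}\nabla_iS_{kj}+|\operatorname{div}S|^2,\qquad\nabla_k\nabla_iS_{kj}-\nabla_i\nabla_kS_{kj}=2GS_{ij}.
$$
Integration by parts therefore gives
$$
\int_N|\nabla\mathring A|^2d\mu=\int_N\big(2|\operatorname{div}\mathring A|^2-2G|\mathring A|^2\big)\,d\mu\le C+I .
$$
Here we used $\operatorname{div}\mathring A=O(r^{-3})$, which is the Codazzi equation for constant $H$, and $-2G\le|\mathring A|^2+Cr^{-3}$, which follows from (2.7).

Now take $f=|\mathring A|^2$ in (2.4). Since $|H_e|\le C(1+|\mathring A|)$, the Cauchy–Schwarz inequality yields
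$$
I\le C\int_N|\mathring A|^2d\mu\int_N\big(|\nabla\mathring A|^2+|\mathring A|^2+|\mathring A|^4\big)\,d\mu\le Cr_0^{-1}(1+I).
$$
The lemma follows for large $r_0$. ∎

From now on all derivatives are Euclidean, and integrals over $N$ are taken with respect to $d\sigma$. Note that $\nabla w=A_e-\frac H2\mathrm{Id}$.

**Corollary 2.3.** *Suppose that $N$ is a large stable sphere. Then, for every $p\in\mathbb R^3$,*
$$
\int_N|\nabla w|^2\le Cr_0^{-1},\qquad\int_N\frac{|\eta|}{|x-p|}\le Cr_0^{-1}.
$$

*Proof.* The first bound follows from (2.1) and Lemma 2.1. By (2.2) and $Hr\le C$, we have $|\eta|\le Cr^{-2}(1+|\mathring A|)$. So, for $s=3$ and $s=\frac32$, Lemma 2.2 gives
$$
\int_N|\eta|^s\le C\int_Nr^{-2s}\big(1+|\mathring A|^4\big)\le Cr_0^{2-2s}.
$$
We apply Hölder's inequality and (2.5) inside and outside $B_{r_0}(p)$ to get
$$
\int_N\frac{|\eta|}{|x-p|}\le C\|\eta\|_{L^3}\,r_0^{1/3}+C\|\eta\|_{L^{3/2}}\,r_0^{-1/3}\le Cr_0^{-1}.\qquad∎
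$$

## 3. Oscillation analysis

The estimate of this section is purely Euclidean. Recall the first variation formula and its special case for multiples of a constant vector:
$$
\int_N\operatorname{div}_NX=\int_NH_e\,X\cdot\nu,\qquad\int_N\nabla f=\int_NfH_e\,\nu. \tag{3.1}
$$
For $p\in\mathbb R^3$ let $u_p=(x-p)\cdot\nu/|x-p|^2$. Away from $p$, direct differentiation gives
$$
\operatorname{div}_N\frac{x-p}{|x-p|^2}=2u_p^2,\qquad\Delta\log|x-p|=2u_p^2-H_eu_p. \tag{3.2}
$$

**Lemma 3.1.** *Suppose that $N\subset\mathbb R^3$ is a topological sphere and $p\in N$. Let $k_p=2(u_p-\frac14H_e)^2$. Then, as distributions on $N$,*
$$
\Delta\log|x-p|=2\pi\delta_p+k_p-\frac18H_e^2,\qquad\text{and}\qquad\int_Nk_p=\frac14\int_N|\mathring A_e|^2 .
$$

*Proof.* Since $(x-p)\cdot\nu=O(|x-p|^2)$, the function $u_p$ is bounded. The flux of $\nabla\log|x-p|$ through a small circle about $p$ tends to $2\pi$. So the first formula follows from (3.2). Integrating it gives the second, because $\int_NH_e^2=16\pi+2\int_N|\mathring A_e|^2$ by the Gauss–Bonnet theorem. ∎

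We write $\operatorname{osc}w=\max_{p,q\in N}|w(p)-w(q)|$.

**Proposition 3.2.** *Suppose that $N\subset\mathbb R^3$ is a topological sphere and $H$ is any constant. Let $w=\nu-\frac H2x$ and $\eta=H_e-H$, and suppose that $\int_N|\nabla w|^2\le4\pi$. Then*
$$
\operatorname{osc}w\le3\int_N|\nabla w|^2+\frac{2+|H|\operatorname{diam}N}{\pi}\,\sup_{p\in N}\int_N\frac{|\eta|}{|x-p|}.
$$

*Proof.* Choose $p\ne q$ with $|w(p)-w(q)|=\operatorname{osc}w$, and put
$$
v=\log|x-p|-\log|x-q| .
$$
By Lemma 3.1,
$$
\Delta v=2\pi(\delta_p-\delta_q)+k_p-k_q. \tag{3.3}
$$
The functions $k_p$ and $k_q$ are nonnegative and have the same integral. This integral is at most $\pi$, since $|\mathring A_e|\le|\nabla w|$. Two weighted averages of $w$ differ by at most $\operatorname{osc}w$, so $|\int_N(k_p-k_q)w|\le\pi\operatorname{osc}w$. Testing (3.3) with $w$, we find
$$
\pi\operatorname{osc}w\le\Big|\int_Nv\,\Delta w\Big|. \tag{3.4}
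$$

Next we compute $\Delta w$. Let
$$
J=\det\Big(A_e-\frac H2\mathrm{Id}\Big)=\frac12\big(H_e^2-|A_e|^2\big)-\frac12HH_e+\frac14H^2 .
$$
From $\Delta x=-H_e\nu$ and $\Delta\nu=\nabla H_e-|A_e|^2\nu$ we get
$$
\Delta w=\nabla\eta-\eta H_e\nu+\frac H2\eta\,\nu+2J\nu .
$$
We apply (3.1) to $f=v\eta\in W^{1,1}(N)$ and obtain
$$
\int_Nv\,\Delta w=\int_N\eta\Big(\frac H2v\,\nu-\nabla v\Big)+2\int_NvJ\nu. \tag{3.5}
$$
Both $|\nabla v|$ and $|v|/|p-q|$ are at most $|x-p|^{-1}+|x-q|^{-1}$, the latter because $\log t\le t-1$. Therefore
$$
\Big|\int_N\eta\Big(\frac H2v\,\nu-\nabla v\Big)\Big|\le\big(2+|H|\operatorname{diam}N\big)\sup_{y\in N}\int_N\frac{|\eta|}{|x-y|}. \tag{3.6}
$$

For the last term in (3.5) we follow [T]. In an oriented orthonormal frame, $J\nu=\nabla_1w\times\nabla_2w$. Thus $2J\nu\,d\sigma=d(w\times dw)$, and in particular $\int_NJ\nu=0$. By the theorems of Fubini and Stokes,
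$$
2\int_NvJ\nu=\int_{-\infty}^\infty\Big(\int_{\{v>t\}}2J\nu\Big)dt=\int_{-\infty}^\infty\Big(\int_{\partial\{v>t\}}w\times dw\Big)dt .
$$
Almost every $t$ is a regular value of $v$, and then $\{v=t\}$ is a finite union of circles. On each circle we may subtract from $w$ one of its values there without changing $\int w\times dw$. Hence
$$
\Big|\int_{\partial\{v>t\}}w\times dw\Big|\le\Big(\int_{\{v=t\}}|\nabla w|\,ds\Big)^2\le\int_{\{v=t\}}|\nabla v|\,ds\int_{\{v=t\}}\frac{|\nabla w|^2}{|\nabla v|}\,ds .
$$
The set $\{v<t\}$ contains $p$ but not $q$, so (3.3) gives
$$
\int_{\{v=t\}}|\nabla v|\,ds=2\pi+\int_{\{v<t\}}(k_p-k_q)\le3\pi .
$$
By the coarea formula, $|2\int_NvJ\nu|\le3\pi\int_N|\nabla w|^2$. Together with (3.4)–(3.6), this proves the proposition. ∎

**Corollary 3.3.** *Suppose that $N$ is a large stable sphere, and let $\epsilon=\operatorname{osc}w$. Then $\epsilon\le Cr_0^{-1}$, and $\theta\cdot\nu\ge-\epsilon$ on $N$.*

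*Proof.* The first claim follows from Proposition 3.2, Lemma 2.1 and Corollary 2.3. Given $x\in N$, let $y$ be the first point of $N$ on the ray from the origin through $x$. The ray reaches $y$ from inside $N$, so $\theta\cdot\nu(y)\ge0$. Since $H>0$,
$$
\theta\cdot\nu(x)=\theta\cdot\nu(y)+\frac H2\big(|x|-|y|\big)+\theta\cdot\big(w(x)-w(y)\big)\ge-\epsilon.\qquad∎
$$

## 4. Center of mass

On every closed surface $\int_NH_e\nu=0$ and $\int_N\nu=0$. So, for any constant $H$,
$$
\int_N(H_e-H)\,\nu=0. \tag{4.1}
$$
On a large stable sphere, the error in (2.2) has integral $O(r_0^{-1})$, by Lemma 2.1, (2.5) and the Cauchy–Schwarz inequality. Since $m>0$, we recover the flux estimate of [HY] and [QT]:
$$
\Big|\int_N\frac{H+2u}r\,\nu\Big|\le Cr_0^{-1}. \tag{4.2}
$$

The troublesome term here is $u/r$, because the $L^2$ norm of $1/r$ grows without bound as the sphere drifts. The next identity replaces it by a term quadratic in $u$.

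**Lemma 4.1.** *Suppose that $N$ is a closed surface in $\mathbb R^3\setminus\{0\}$, that $H$ is any constant, and that $\eta=H_e-H$. Then*
$$
\int_N\frac{H+2u}r\,\nu=6\int_Nu\Big(u-\frac H2\Big)\theta-2\int_N\eta\,u\,\theta. \tag{4.3}
$$

*Proof.* Fix $b\in\mathbb R^3$ and let $X=(b\cdot\theta)\,x/r^2$, so that $X\cdot\nu=u\,b\cdot\theta$. The function $b\cdot\theta$ is constant along rays, and its normal derivative is $b\cdot\nu/r-u\,b\cdot\theta$. With (3.2) this gives
$$
\operatorname{div}_NX=2u^2\,b\cdot\theta-u\,\partial_\nu(b\cdot\theta)=3u^2\,b\cdot\theta-\frac ur\,b\cdot\nu .
$$
As $b$ is arbitrary, (3.1) yields
$$
\int_N\frac ur\,\nu=\int_N(3u^2-H_eu)\,\theta. \tag{4.4}
$$
The field $X+b/r$ is divergence free in $\mathbb R^3\setminus\{0\}$. It is $O(r^{-1})$ at the origin, so its flux through $N$ vanishes. That is,
$$
\int_N\frac\nu r=-\int_Nu\,\theta. \tag{4.5}
$$
Twice (4.4) plus $H$ times (4.5) is (4.3). ∎

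We can now exclude drifting.

**Theorem 4.2.** *Suppose that $N$ is a large stable sphere in an asymptotically flat end with positive mass. Then*
$$
\Big|\nu-\frac H2x\Big|\le Cr_0^{-1/2}\quad\text{on }N.
$$
*In particular $\max_Nr/\min_Nr\le1+Cr_0^{-1/2}$.*

*Proof.* Integrating (3.2) with $p=0$ gives $2\int_Nu^2=\int_NH_eu$, and so $\int_Nu^2\le W/4$. By Lemma 2.1,
$$
\int_Nu^2+\int_N\Big(u-\frac H2\Big)^2\le C. \tag{4.6}
$$
Since $|u|\le1/r$, Corollary 2.3 gives $\int_N|\eta u|\le Cr_0^{-1}$. Thus (4.2) and (4.3) imply
$$
\Big|\int_Nu\Big(u-\frac H2\Big)\theta\Big|\le Cr_0^{-1}. \tag{4.7}
$$

Let $b$ be any value of $w$. Then $|b|\le C$, and $|w-b|\le\epsilon\le Cr_0^{-1}$ by Corollary 3.3. Take the inner product of the integral in (4.7) with $b$. By (4.6), replacing $b$ with $w$ under the integral costs at most $C\epsilon$. Since
$$
w\cdot\theta=r\Big(u-\frac H2\Big),\qquad ru=\theta\cdot\nu, \tag{4.8}
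$$
the result is
$$
\int_N(\theta\cdot\nu)\Big(u-\frac H2\Big)^2\le Cr_0^{-1}.
$$
Corollary 3.3 also gives $|\theta\cdot\nu|\le\theta\cdot\nu+2\epsilon$. Using (4.6) and (4.8) again, we obtain
$$
\int_N(w\cdot\theta)^2\,\frac{|\theta\cdot\nu|}{r^2}\le Cr_0^{-1}. \tag{4.9}
$$

The factor $|\theta\cdot\nu|/r^2$ is the Jacobian of the map $\theta:N\to S^2$. This map is onto, because $N$ encloses the origin. Moreover $(w\cdot\theta)^2\ge\frac12(b\cdot\theta)^2-\epsilon^2$. By the area formula, the left side of (4.9) is at least
$$
\int_{S^2}\Big(\frac12(b\cdot\theta)^2-\epsilon^2\Big)=\frac{2\pi}3|b|^2-4\pi\epsilon^2 .
$$
Hence $|b|^2\le Cr_0^{-1}$. The last assertion follows from $|\frac H2r-1|\le|w|$. ∎

We record one more consequence of Lemma 4.1. On the unit sphere $S^2(a)$ with center $a$, where $|a|<1$, take $H=2$. Then $\eta=0$ and $w=-a$, so (4.3) and (4.8) give
$$
\int_{S^2(a)}\frac{H_e+2u}r\,\nu=-6\int_{S^2}(a\cdot\theta)\,\theta=-8\pi a. \tag{4.10}
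$$

## 5. Uniqueness

Once drifting is excluded, [QT] concludes by appealing to the uniqueness theorem of [HY]. We could do the same, but (4.10) allows a brief direct argument of the usual perturbative kind.

**Proposition 5.1.** *Suppose that $m>0$. Then there is $R$ such that any two large stable spheres with $r_0\ge R$ and the same mean curvature coincide.*

*Proof.* Otherwise there are pairs $N_i\ne N_i'$ with the same mean curvature $H_i$, whose inner radii tend to infinity. Dilate both by $t_i=H_i/2$, which tends to $0$ by Lemma 2.1. By Theorem 4.2, $|\nu-x|\to0$ uniformly on the dilated surfaces. Radial projection to $S^2$ is then a local diffeomorphism, hence a diffeomorphism. So these surfaces are the graphs $\{(1+f(\theta))\theta\}$ of functions $f_i\ne f_i'$ which tend to $0$ in $C^1(S^2)$.

With $t=t_i$, both graphs have mean curvature $2$ in the metric $g_{jk}(x/t)$. By (1.1), this metric is $(1+2mt/r)\delta_{jk}+O(t^2)$ in $C^4(\{\frac12\le r\le2\})$. Let $\mathcal H(f)$ and $\mathcal P(f)$ denote the functions $H_e$ and $(H_e+2u)/r$ on the graph of $f$. Expanding as for (2.2), we see that $f_i$ and $f_i'$ solve
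$$
\mathcal H(f)-2=mt\,\mathcal P(f)+t^2\,\mathcal R_t(f). \tag{5.1}
$$
Here $\mathcal R_t(f)$ is affine in $\nabla^2f$. Its coefficients are functions of $(\theta,f,\nabla f)$ which are bounded in $C^3$, uniformly in $t$, for $|f|+|\nabla f|\le\frac12$.

For small $t$, (5.1) is a uniformly elliptic quasilinear equation in two variables. The $C^1$ bound therefore gives a $C^{1,\beta}$ bound for some $\beta>0$, and then a $C^{2,\beta}$ bound [GT, Theorems 12.4 and 6.2]. Fix $0<\alpha<\beta$. Then $f_i,f_i'\to0$ in $C^{2,\alpha}$. As maps from a neighborhood of $0$ in $C^{2,\alpha}$ to $C^{0,\alpha}$, the operators $\mathcal H$ and $\mathcal P$ are smooth, and the $\mathcal R_t$ are uniformly bounded and uniformly Lipschitz. Also $D\mathcal H(0)=-(\Delta_{S^2}+2)$.

Put $d_i=\|f_i-f_i'\|_{C^{2,\alpha}}$ and $z_i=(f_i-f_i')/d_i$. Subtracting the two equations (5.1) shows that $(\Delta_{S^2}+2)z_i\to0$ in $C^{0,\alpha}$. The operator $\Delta_{S^2}+2$ is Fredholm, and its kernel consists of the linear functions. So a subsequence of $z_i$ converges in $C^{2,\alpha}$ to $c\cdot\theta$, where $c\ne0$ because $\|z_i\|_{C^{2,\alpha}}=1$.

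Finally, let $\Phi(f)=\int\mathcal P(f)\,\nu\,d\sigma$, the integral being over the graph of $f$. By (4.1), every solution of (5.1) satisfies
$$
m\,\Phi(f)=-t\int\mathcal R_t(f)\,\nu\,d\sigma .
$$
Hence $|\Phi(f_i)-\Phi(f_i')|\le Ct_id_i$. Dividing by $d_i$ and passing to the limit, we get $D\Phi(0)(c\cdot\theta)=0$. But $S^2(sc)$ is the graph of $s\,c\cdot\theta+O(s^2)$, so (4.10) gives $D\Phi(0)(c\cdot\theta)=-8\pi c\ne0$. This is a contradiction. ∎

*Proof of Theorem 1.1.* By Proposition 5.1, the first assertion holds for every sufficiently large $K$.

For the second we quote the existence theorem of [HY]. If $m>0$, there are stable spheres $\Sigma_H$ of constant mean curvature $H$, for $0<H<H_0$, which enclose the origin, foliate the complement of a compact set, and satisfy $r_0(\Sigma_H)\to\infty$ as $H\to0$.

Let $K$ be the compact domain bounded by a leaf far out, so that the leaves beyond it foliate $M\setminus K$. Suppose that $N$ is a stable sphere of constant mean curvature $H$ which separates $K$ from infinity. By Lemma 2.1, $0<H\le C/r_0(N)$. If $K$ is large enough, it follows that $\Sigma_H$ is defined and $r_0(\Sigma_H)\ge R$. Proposition 5.1 then gives $N=\Sigma_H$.

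It remains to note that, in any foliation of $M\setminus K$ by spheres, every leaf separates $K$ from infinity. Otherwise some leaf would bound a ball in $M\setminus K$. The unit normal of the foliation would be a nowhere vanishing vector field on that ball, transverse to its boundary, which the Poincaré–Hopf theorem forbids. So every foliation of $M\setminus K$ by stable spheres of constant mean curvature consists of the leaves $\Sigma_H$. ∎

## References

[CE] O. Chodosh and M. Eichmair, On far-outlying CMC spheres in asymptotically flat Riemannian 3-manifolds, arXiv:1703.09557.

[CY] D. Christodoulou and S.-T. Yau, Some remarks on the quasi-local mass, Contemp. Math. 71 (1988), 9–14.

[DM] C. De Lellis and S. Müller, Optimal rigidity estimates for nearly umbilical surfaces, J. Differential Geom. 69 (2005), 75–110.

[EK] M. Eichmair and T. Koerber, Foliations of asymptotically flat manifolds by stable constant mean curvature spheres, arXiv:2201.12081.

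[GT] D. Gilbarg and N. Trudinger, *Elliptic partial differential equations of second order*, 2nd ed., Springer, 1983.

[He] J. Hersch, Quatre propriétés isopérimétriques de membranes sphériques homogènes, C. R. Acad. Sci. Paris Sér. A 270 (1970), 1645–1648.

[HY] G. Huisken and S.-T. Yau, Definition of center of mass for isolated physical systems and unique foliations by stable spheres with constant mean curvature, Invent. Math. 124 (1996), 281–311.

[Ma] S. Ma, On the radius pinching estimate and uniqueness of the CMC foliation in asymptotically flat 3-manifolds, arXiv:1207.0281.

[MS] J. Michael and L. Simon, Sobolev and mean-value inequalities on generalized submanifolds of $\mathbb R^n$, Comm. Pure Appl. Math. 26 (1973), 361–379.

[QT] J. Qing and G. Tian, On the uniqueness of the foliation of spheres of constant mean curvature in asymptotically flat 3-manifolds, J. Amer. Math. Soc. 20 (2007), 1091–1110.

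[Si] L. Simon, Existence of surfaces minimizing the Willmore functional, Comm. Anal. Geom. 1 (1993), 281–326.

[T] P. Topping, The optimal constant in Wente's $L^\infty$ estimate, Comment. Math. Helv. 72 (1997), 316–328.

[W] H. Wente, An existence theorem for surfaces of constant mean curvature, J. Math. Anal. Appl. 26 (1969), 318–344.

[Ye] R. Ye, Foliation by constant mean curvature spheres on asymptotically flat manifolds, in *Geometric analysis and the calculus of variations*, International Press, 1996, 369–383.
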